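\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newenvironment{restate}[2]{\par\medskip\noindent\textbf{#1~\ref{#2}.}\itshape}{\par\medskip}

\DeclareMathOperator{\Mod}{Mod}
\newcommand{\ML}{\mathcal{ML}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}

\title{The virtual Penner and virtual Thurston problems are decidable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $f$ be a pseudo-Anosov mapping class of a fixed surface, with stretch factor $\lambda$. Suppose that some power of $f$ arises from Penner's construction. We show that the intersection number of the two multicurves, the power that is needed and the length of the word are all bounded by a polynomial in $\lambda$. We prove the same for Thurston's construction.

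It follows that one can decide whether a mapping class has a power arising from Penner's construction, and whether it has a power arising from Thurston's.
\end{abstract}

\noindent\textbf{Keywords:} mapping class group; pseudo-Anosov; Penner's construction; Thurston's construction; curve graph.

\smallskip
\noindent\textbf{Mathematics Subject Classification:} 57K20, 37E30, 20F10.

\section{Introduction}

Throughout, $S$ is a fixed connected, oriented surface of finite type, other than a sphere with at most four punctures or a torus with at most one. Elements of its mapping class group $\Mod(S)$ are given as words in a fixed finite generating set.

A \emph{curve} is an isotopy class of essential simple closed curves, and $T_c$ is the Dehn twist about the curve $c$. We write $\iota$ for geometric intersection number and extend it additively to finite sets of curves. Such a set $W$ \emph{fills} if $\iota(\alpha, W) > 0$ for every curve $\alpha$. A \emph{filling pair} $(A,B)$ consists of two multicurves whose union fills.

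A \emph{Penner word} on $(A,B)$ is a product of the letters
\[ T_a \quad (a \in A) \qquad \text{and} \qquad T_b^{-1} \quad (b \in B) \]
in which each letter occurs at least once. Penner proved that every such word is pseudo-Anosov \cite{Penner}.

\begin{problem}[The Virtual Penner Problem]
Given $f \in \Mod(S)$, decide whether some positive power of $f$ is a Penner word on some filling pair.
\end{problem}

Penner conjectured that the answer is yes for every pseudo-Anosov $f$ \cite{Penner}. Shin and Strenner disproved this: the answer is no whenever the stretch factor $\lambda(f)$ has a Galois conjugate on the unit circle \cite{ShinStrenner}. Their test says nothing about the remaining mapping classes. Any one power $f^k$ can be examined by a finite search, because $\lambda(f)^k$ bounds both $\iota(A,B)$ and the length of the word. However, this search grows with $k$, so it never establishes a negative answer. We are not aware of any earlier decision procedure.

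In Section~\ref{sec:penner} we remove the dependence on $k$.

\begin{restate}{Theorem}{thm:penner}
There is a constant $K = K(S)$ with the following property. Let $f$ be pseudo-Anosov with stretch factor $\lambda$, and suppose that a positive power of $f$ is a Penner word on $(A,B)$. Then $\iota(A,B) \leq \lambda^K$. Moreover, for some $1 \leq k \leq \lambda^K$, the class $f^k$ is conjugate to a Penner word on $(A,B)$ of length at most $\lambda^K$.
\end{restate}

Apart from the value of $K$, the bound on $\iota(A,B)$ is best possible. Indeed, if two curves $a$ and $b$ fill then $T_a T_b^{-1}$ has $\lambda + \lambda^{-1} = \iota(a,b)^2 + 2$.

We then turn to Thurston's construction \cite{Thurston}. Here each curve $c$ of a filling pair carries a \emph{multiplicity} $n_c \geq 1$, and we set $T_A = \prod_{a \in A} T_a^{n_a}$ and $T_B = \prod_{b \in B} T_b^{n_b}$.

\begin{problem}[The Virtual Thurston Problem]
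Given $f \in \Mod(S)$, decide whether $f$ is pseudo-Anosov and has a positive power in $\langle T_A, T_B \rangle$, for some filling pair and some multiplicities.
\end{problem}

Hubert and Lanneau showed that the answer is no unless the field $\mathbb{Q}(\lambda + \lambda^{-1})$ is totally real \cite{HubertLanneau}. This obstruction and that of Shin and Strenner are the usual means of showing that a family of examples is new; see for instance \cite{Verberne}. In Section~\ref{sec:thurston} we prove the analogue of Theorem~\ref{thm:penner} for this construction (Theorem~\ref{thm:thurston}). The two theorems give:

\begin{restate}{Corollary}{cor:decidable}
The virtual Penner problem and the virtual Thurston problem are decidable.
\end{restate}

Both proofs rest on one observation, made in Section~\ref{sec:axis}. If $A$ and $B$ were very far apart, then some multitwist would reflect a long piece of the axis of $f$, and this is impossible. The algorithm itself is given in Section~\ref{sec:algorithm}.

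\subsection{Conventions}

All implied constants depend only on $S$. We use the following standard results; see \cite{FarbMargalit} for the first two and \cite{McCarthy} for the third.

\begin{fact}
\label{fact:standard}
\leavevmode
\begin{enumerate}
\item There is $\lambda_0 = \lambda_0(S) > 1$ such that every pseudo-Anosov class has stretch factor at least $\lambda_0$.
\item The stabiliser of a finite filling set of curves is finite, and finite subgroups of $\Mod(S)$ have order $O(1)$.
\item If $f$ is pseudo-Anosov then each $p$ in its centraliser scales the attracting lamination of $f$ by some factor $\exp(\chi(p))$. The homomorphism $\chi$ has finite kernel. Any $p$ outside the kernel is pseudo-Anosov, with $\log \lambda(p) = |\chi(p)|$.
\end{enumerate}
\end{fact}

By the first of these, constant factors can be absorbed into $\lambda^{O(1)}$.

\begin{lemma}
\label{lem:common_power}
If $f$ and $p$ are commuting pseudo-Anosov classes then $f^k = p^e$ for some integers with $1 \leq k \leq O(\log \lambda(p))$ and $|e| \leq O(\log \lambda(f))$.
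\end{lemma}

\begin{proof}
The image of $\chi$ is cyclic, with a generator $\theta \geq \log \lambda_0$. Write $\chi(f) = r\theta$ and $\chi(p) = s\theta$. Then $p^r f^{-s}$ lies in the kernel, so it has order $N = O(1)$. Hence $f^{sN} = p^{rN}$. Invert both sides if $s < 0$.
\end{proof}

\subsection{Filling sets}

We also record two well-known estimates.

\begin{lemma}
\label{lem:filling}
Let $W$ be a finite filling set of curves.
\begin{enumerate}
\item For all curves $\alpha$ and $\beta$ we have $\iota(\alpha,\beta) \leq 2\,\iota(\alpha,W)\,\iota(\beta,W)$.
\item For $L \geq 1$, at most $(L+1)^{O(1)}$ curves $\alpha$ satisfy $\iota(\alpha,W) \leq L$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put all curves in pairwise minimal position, without triple points. The complementary regions of $W$ are discs and once-punctured discs.

The first claim is clear if $\alpha$ or $\beta$ belongs to $W$. Otherwise $W$ cuts them into $\iota(\alpha,W)$ and $\iota(\beta,W)$ arcs respectively. Two such arcs form no bigon, so they cross at most twice.

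For the second claim, regard the union of $W$ as a graph. Repeatedly delete an edge that separates two distinct regions, at most one of which is punctured. Then prune leaves and suppress vertices of valence two. The resulting graph still cuts $S$ into discs and once-punctured discs, and by an Euler characteristic count it has $O(1)$ edges. Isotope $\alpha$ to cross this graph minimally, hence at most $L$ times. Its arcs fall into $O(1)$ isotopy types, and the number of arcs of each type determines $\alpha$.
\end{proof}

\section{The axis}
\label{sec:axis}

In this section $f$ is pseudo-Anosov with stretch factor $\lambda$. Let $F^+, F^- \in \ML(S)$ be its invariant measured laminations, chosen so that
\[ f(F^\pm) = \lambda^{\pm 1} F^\pm \qquad \text{and} \qquad \iota(F^+,F^-) = 1. \]
We pass freely between measured laminations and measured foliations.

\begin{definition}
The \emph{height}, \emph{width} and \emph{time} of a curve $\alpha$ are
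\[ h(\alpha) = \iota(\alpha,F^-), \qquad w(\alpha) = \iota(\alpha,F^+), \qquad t(\alpha) = \tfrac12 \log_\lambda \frac{h(\alpha)}{w(\alpha)}. \]
We call $\alpha$ \emph{small} if $h(\alpha)w(\alpha) \leq 2$.
\end{definition}

Applying $f$ multiplies heights by $\lambda$, divides widths by $\lambda$ and adds one to times. For $T \in \RR$ put
\[ |\alpha|_T = \lambda^{-T} h(\alpha) + \lambda^{T} w(\alpha). \]
Up to a factor of $\sqrt2$, this is the length of $\alpha$ in the unit area flat surface at time $T$ on the Teichm\"uller axis of $f$. When $T = t(\alpha)$ it equals $2\sqrt{h(\alpha)w(\alpha)}$.

\subsection{Times and distances}

Let $d$ be the metric of the curve graph of $S$, and let $\tau = \lim_{j \to \infty} d(\alpha, f^j\alpha)/j$ be the stable translation length of $f$.

\begin{theorem}[Masur--Minsky \cite{MasurMinsky}]
\label{thm:MM}
The curve graph is Gromov hyperbolic. There is a constant $D = D(S)$, and a map $\sigma$ from $\RR$ to the set of curves with $\sigma(T+1) = f\sigma(T)$, such that:
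\begin{enumerate}
\item $\iota(\sigma(T),\alpha) \leq D\,|\alpha|_T$ for all $T$ and all curves $\alpha$;
\item if $\iota(\alpha,\beta) = 0$ then $d(\sigma(t(\alpha)), \sigma(t(\beta))) \leq D$;
\item if $T \leq T' \leq T''$ then
\[ d(\sigma(T),\sigma(T')) + d(\sigma(T'),\sigma(T'')) \leq d(\sigma(T),\sigma(T'')) + D; \]
\item $\tau \geq 1/D$.
\end{enumerate}
\end{theorem}

To obtain this form of their results, take $\sigma(T)$ to be the core of an annulus of definite width in the flat surface at time $T$ \cite[Lemma~5.1]{MasurMinsky}. This gives (1). It also shows that $\sigma(T)$ is a bounded distance from the curve of least extremal length, which is the curve used there. Then (2) is part of the contraction property of the balance time projection, and (3) holds because these paths are uniform unparametrised quasi-geodesics \cite[Theorems~2.3 and~2.6]{MasurMinsky}. Part (4) is \cite[Proposition~4.6]{MasurMinsky}.

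\begin{lemma}
\label{lem:times}
\leavevmode
\begin{enumerate}
\item For each integer $j \geq 0$ we have $j\tau \leq d(\sigma(T),\sigma(T+j)) \leq j\tau + D$.
\item If $\iota(\alpha,\beta) = 0$ then $|t(\alpha) - t(\beta)| = O(1)$. Hence two curves fill whenever their times differ by more than a certain constant.
\item Every curve satisfies $h(\alpha)w(\alpha) \geq \lambda^{-O(1)}$.
\item If $\alpha$ is small then $d(\alpha,\sigma(t(\alpha))) = O(1)$. If $\beta$ is also small then
\[ d(\alpha,\beta)/\tau = |t(\alpha) - t(\beta)| + O(1). \]
\end{enumerate}
\end{lemma}

\begin{proof}
The sequence $d_j = d(\sigma(T),\sigma(T+j))$ is subadditive, and $d_j - D$ is superadditive by Theorem~\ref{thm:MM}(3). As $d_j/j \to \tau$, this proves (1). If $j \leq T'-T < j+1$ then Theorem~\ref{thm:MM}(3) also places $d(\sigma(T),\sigma(T'))$ between $d_j - D$ and $d_{j+1} + D$. Since $\tau \geq 1/D$, it follows that
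\begin{equation}
\label{eq:speed}
d(\sigma(T),\sigma(T'))/\tau = |T - T'| + O(1).
\end{equation}
Together with Theorem~\ref{thm:MM}(2), this proves (2).

For (3), let $T = t(\alpha)$ and $j = \lceil 3D \rceil$. The curves $\sigma(T)$ and $\sigma(T+j)$ are at distance at least three, so $\alpha$ meets one of them. By Theorem~\ref{thm:MM}(1),
\[ 1 \leq 2D\lambda^j \sqrt{h(\alpha)w(\alpha)}. \]

If $\alpha$ is small then $\iota(\alpha,\sigma(t(\alpha))) \leq 3D$, which bounds the distance between these two curves. Now (4) follows from \eqref{eq:speed}.
\end{proof}

\subsection{Reflecting the axis}

\begin{theorem}[Bowditch {\cite[Theorem~1.3]{Bowditch}}]
\label{thm:acylindrical}
For each $E$ there are $R$ and $N$, depending only on $E$ and $S$, such that if $d(\alpha,\beta) \geq R$ then at most $N$ mapping classes move both $\alpha$ and $\beta$ a distance at most $E$.
\end{theorem}

We use this to show that a multitwist cannot exchange the distant past of the axis with its distant future. The pigeonhole step follows Bestvina and Fujiwara \cite[Proposition~6]{BestvinaFujiwara}.

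\begin{proposition}
\label{prop:reflection}
Let $u$ be a non-trivial multitwist, and let $\alpha$, $\beta$ and $\beta'$ be small curves with $u(\alpha) = \alpha$ and $d(u(\beta),\beta') \leq 1$. If
\[ t(\beta) + r \leq t(\alpha) \leq t(\beta') - r \]
then $r \leq O(1)$.
\end{proposition}

\begin{proof}
Let $o = \sigma(t(\alpha))$ and let $0 \leq j \leq r$ be an integer. By Theorem~\ref{thm:MM}(3) and Lemma~\ref{lem:times}, the curve $f^j o$ satisfies
\[ d(\alpha,f^j o) + d(f^j o,\beta') \leq d(\alpha,\beta') + O(1) \quad \text{and} \quad d(\alpha,f^j o) = j\tau + O(1). \]
The same estimates hold for $f^{-j}o$, with $\beta$ in place of $\beta'$. Applying $u$, they hold for $uf^{-j}o$ with $\beta'$. By hyperbolicity, $f^j o$ and $uf^{-j}o$ both lie within $O(1)$ of a geodesic from $\alpha$ to $\beta'$, and their distances from $\alpha$ differ by $O(1)$. So there is a constant $E = E(S)$ with
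\[ d(uf^{-j}o, f^j o) \leq E \qquad \text{for } 0 \leq j \leq r. \]

Let $i = \lfloor r/2 \rfloor$ and $z_j = f^{-j}uf^{-j}$ for $0 \leq j \leq i$. Then
\[ d(z_j o, o) \leq E \qquad \text{and} \qquad d(z_j f^{-i}o, f^i o) \leq E. \]
Thus each $z_0^{-1}z_j$ moves both $o$ and $f^{-i}o$ by at most $2E$. These two curves are at distance at least $i/D$.

If $r$ exceeds a suitable constant then Theorem~\ref{thm:acylindrical} forces two of the $z_j$ to coincide. This gives $uf^eu^{-1} = f^{-e}$ for some $e \neq 0$. Hence $f^e$ commutes with the non-trivial multitwist $u^2$, and so it preserves a multicurve. This is impossible as $f$ is pseudo-Anosov.
\end{proof}

\subsection{The conjugacy graph}
\label{sub:graph}

Suppose that $f^k = s_1 \cdots s_m$ with $k \geq 1$. Extend the sequence $s_j$ periodically to all $j \in \ZZ$, and define the \emph{prefixes} $g_j$ by
\[ g_0 = 1 \qquad \text{and} \qquad g_j = g_{j-1}s_j. \]
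Then $g_{j+m} = f^k g_j$, so the sequence $f_j = g_j^{-1} f g_j$ is periodic.

\begin{definition}
The \emph{conjugacy graph} of the word has the distinct classes $f_j$ as its vertices. For each $j$ it has a directed edge from $f_{j-1}$ to $f_j = s_j^{-1}f_{j-1}s_j$, labelled $s_j$.
\end{definition}

This graph is strongly connected. The product of the labels along any closed walk based at $f_0 = f$ commutes with $f$. The next result will bound the number of vertices.

\begin{proposition}
\label{prop:few_conjugates}
Let $(A,B)$ be a filling pair, let $C = A \cup B$ and let $L \geq 1$. As $g$ ranges over the mapping classes satisfying
\begin{equation}
\label{eq:control}
h(gc)\,w(gc') \leq L \qquad \text{for all } c, c' \in C,
\end{equation}
the conjugate $g^{-1}fg$ takes at most $(\lambda L)^{O(1)}$ values.
\end{proposition}

\begin{proof}
Given $g$, choose $T$ with $\lambda^{-T}\max_c h(gc) = \lambda^{T}\max_c w(gc)$. Then $|gc|_T \leq 2\sqrt{L}$ for all $c \in C$. The set $W = \{\sigma(T), \sigma(T + \lceil 3D \rceil)\}$ fills. By Theorem~\ref{thm:MM}(1), each of the curves $gc$ and $fgc$ meets $W$ at most $\lambda^{O(1)}\sqrt{L}$ times. So Lemma~\ref{lem:filling}(1) gives
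\[ \iota(g^{-1}fg(C), C) = \iota(fg(C), g(C)) \leq \lambda^{O(1)}L. \]
Now $|C| = O(1)$. By Lemma~\ref{lem:filling}(2) there are at most $(\lambda L)^{O(1)}$ possibilities for the tuple $(g^{-1}fg(c))_{c \in C}$. By Fact~\ref{fact:standard}(2), each tuple comes from $O(1)$ mapping classes.
\end{proof}

\section{Penner's construction}
\label{sec:penner}

Let $(A,B)$ be a filling pair, let $C = A \cup B$ and let $\Omega = (\iota(c,c'))_{c,c' \in C}$. Write $s_a = T_a$ for $a \in A$ and $s_b = T_b^{-1}$ for $b \in B$. Throughout this section
\[ f^k = s_{c_1} \cdots s_{c_m} \]
is a Penner word. We extend $c_j$ periodically and let $g_j$ be the prefixes, as in Section~\ref{sub:graph}.

\subsection{Weights}

Let $e_c$ be the standard basis vectors of $\RR^C$, and define the matrix $Q_c$ by $Q_c z = z + (\Omega z)_c\, e_c$. There are two ways to smooth all the crossings of $A$ with $B$ consistently, and each gives a bigon track carrying every curve of $C$. Penner showed that the resulting continuous, homogeneous maps $\Lambda^\pm \colon \RR_{\geq 0}^C \to \ML(S)$ satisfy
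\begin{equation}
\label{eq:penner}
\Lambda^\pm(e_c) = c \qquad \text{and} \qquad s_c^{\pm 1}\Lambda^\pm(z) = \Lambda^\pm(Q_c z);
\end{equation}
see \cite[Section~3]{Penner} and \cite{ShinStrenner}. The following formula is also standard.

\begin{lemma}
\label{lem:pairing}
For $x, y \in \RR_{\geq 0}^C$ we have $\iota(\Lambda^-(x),\Lambda^+(y)) = x^{\mathsf T}\Omega y$.
\end{lemma}

\begin{proof}
By continuity we may assume that $x$ and $y$ are positive. The cell structure dual to $A \cup B$ has one square for each crossing. Realise the square at a crossing of $a$ and $b$ as a Euclidean parallelogram. Its sides crossed by $a$ are given by the vector $\pm(x_a,y_a)$, and its sides crossed by $b$ by the vector $\pm(x_b,-y_b)$.

These parallelograms glue to a flat structure on $S$. Angles of $\pi$ occur only at punctures, since $A$ and $B$ form no bigons. The two coordinate foliations are the two opposite smoothings, with weights $x$ and $y$. After exchanging the two coordinates if necessary, they are $\Lambda^-(x)$ and $\Lambda^+(y)$. Their intersection number is the area of the surface, which is $\sum_{a,b}\iota(a,b)(x_a y_b + x_b y_a)$.
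\end{proof}

Every letter occurs in the word, so the matrices $Q_{c_m}\cdots Q_{c_1}$ and $Q_{c_1}\cdots Q_{c_m}$ dominate $I + \Omega$ entrywise. As $A \cup B$ is connected, both are primitive. Let $x(0)$ and $y(0)$ be their respective positive eigenvectors. By \eqref{eq:penner} we can scale these so that $F^- = \Lambda^-(x(0))$ and $F^+ = \Lambda^+(y(0))$. Define $x(j)$ and $y(j)$ for all $j \in \ZZ$ by
\[ x(j) = Q_{c_j}x(j-1) \qquad \text{and} \qquad y(j-1) = Q_{c_j}y(j). \]
These vectors are positive, since they are periodic up to scale. By \eqref{eq:penner} we have $g_j^{-1}F^- = \Lambda^-(x(j))$ and $g_j^{-1}F^+ = \Lambda^+(y(j))$. So Lemma~\ref{lem:pairing} gives
\begin{equation}
\label{eq:weights}
h(g_j c) = (\Omega x(j))_c, \qquad w(g_j c) = (\Omega y(j))_c, \qquad x(j)^{\mathsf T}\Omega y(j) = 1.
\end{equation}
In particular,
\begin{equation}
\label{eq:area}
x_c(j)\,w(g_j c) \leq 1 \qquad \text{and} \qquad y_c(j)\,h(g_j c) \leq 1.
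\end{equation}

The curve twisted at step $j$ is $\gamma_j = g_j(c_j) = g_{j-1}(c_j)$. We write $h_j$, $w_j$ and $t_j$ for its height, width and time.

\begin{lemma}
\label{lem:twisted}
Each $\gamma_j$ is small, and $t_j = \log_\lambda h_j + O(1)$. If $i < j$ then
\[ \iota(c_i,c_j)\,h_i \leq h_j. \]
\end{lemma}

\begin{proof}
We have $x(j) = x(j-1) + h_j e_{c_j}$, so $x_{c_j}(j) \geq h_j$. Hence $h_j w_j \leq 1$ by \eqref{eq:area}. With Lemma~\ref{lem:times}(3), this gives the estimate for $t_j$. Finally,
\[ h_j = (\Omega x(j-1))_{c_j} \geq \iota(c_i,c_j)\,x_{c_i}(j-1) \geq \iota(c_i,c_j)\,h_i. \qedhere \]
\end{proof}

We now order commuting twists by weight, much as Agol orders the splits of a train track \cite{Agol}.

\begin{lemma}
\label{lem:sorted}
After rearranging the word and replacing $f$ by a conjugate, we may assume that $h_j \leq h_{j+1}$ for all $j$.
\end{lemma}

\begin{proof}
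Count the pairs $i < j$ with $h_i > h_j$, up to shifting both indices by $m$. There are finitely many, as $h_{j+m} = \lambda^k h_j$. Suppose that $h_j > h_{j+1}$. Cyclically permuting the word conjugates $f$ and shifts the sequence of heights, so we may assume that $1 \leq j < m$. By Lemma~\ref{lem:twisted} the curves $c_j$ and $c_{j+1}$ are disjoint. Exchanging these two letters therefore leaves the product unchanged. It exchanges $\gamma_j$ and $\gamma_{j+1}$ in every period and changes no other $\gamma_i$. The count drops by one, so the process terminates.
\end{proof}

We make this assumption for the rest of the section.

\subsection{Bounding the intersection number}

\begin{proposition}
\label{prop:gaps}
For every $j$ we have $h_{j+1} \leq \lambda^{O(1)}h_j$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:twisted} it is enough to bound $t_{j+1} - t_j$. The same lemma shows that $t_j \geq t_i - O(1)$ whenever $i \leq j$.

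Note that $g_j$ takes $c_j$ and $c_{j+1}$ to $\gamma_j$ and $\gamma_{j+1}$. If $c_j$ and $c_{j+1}$ lie in the same multicurve then Lemma~\ref{lem:times}(2) gives the bound. For the other case, fix $a \in A$ and $b \in B$ and let $\Delta = d(a,b)/\tau$. Whenever $c_j$ and $c_{j+1}$ lie in different multicurves, $d(\gamma_j,\gamma_{j+1})$ is within two of $d(a,b)$. So Lemma~\ref{lem:times}(4) gives
\begin{equation}
\label{eq:gap}
t_{j+1} - t_j = \Delta + O(1).
\end{equation}
It remains to bound $\Delta$.

Let $c_i, \ldots, c_j$ be a maximal run of curves of $A$, and set
\[ u = g_j g_{i-1}^{-1}, \qquad \alpha = \gamma_i, \qquad \beta = \gamma_{i-1}, \qquad \beta' = \gamma_{j+1}. \]
Then $u$ is a non-trivial multitwist about curves of $g_{i-1}(A)$, so it fixes $\alpha$. The curves $u(\beta) = g_j(c_{i-1})$ and $\beta' = g_j(c_{j+1})$ both belong to the multicurve $g_j(B)$. By \eqref{eq:gap}, both $t(\alpha) - t(\beta)$ and $t(\beta') - t(\alpha)$ are at least $\Delta - O(1)$. Hence $\Delta = O(1)$ by Proposition~\ref{prop:reflection}.
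\end{proof}

Lemma~\ref{lem:twisted} only controls $\iota(c,c')$ when $c$ and $c'$ are twisted at nearby times. Some curves may be twisted very rarely, so one more step is needed.

\begin{proposition}
\label{prop:intersection}
We have $\iota(A,B) \leq \lambda^{O(1)}$.
\end{proposition}

\begin{proof}
For a constant $r$ and each $n \in \ZZ$, let
\[ J_n = \{ j : \lambda^{nr} \leq h_j < \lambda^{(n+1)r} \} \qquad \text{and} \qquad W_n = \{ c_j : j \in J_n \}. \]
Each $J_n$ is an interval of integers. By Proposition~\ref{prop:gaps}, if $r$ is large then $J_n$ is non-empty and its endpoints $i \leq j$ satisfy $t_j - t_i \geq r - O(1)$. Using Lemma~\ref{lem:times}(2), fix $r = O(1)$ so that $\gamma_i$ and $\gamma_j$ always fill.

Then $W_n$ fills. Indeed, if a curve $\delta$ were disjoint from $W_n$, then $g_i(\delta) = g_j(\delta)$ would be disjoint from both $\gamma_i$ and $\gamma_j$.

By Lemma~\ref{lem:twisted}, any two curves of $W_n \cup W_{n+1}$ meet at most $\lambda^{2r}$ times. Fix $c \in C$. For each $c' \in W_{n \pm 1}$, Lemma~\ref{lem:filling}(1) gives $\iota(c,c') \leq 2|C|\lambda^{2r}\iota(c,W_n)$. Therefore
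\[ \iota(c,W_{n \pm 1}) \leq \lambda^{O(1)}\,\iota(c,W_n). \]
Form a graph whose vertices are the distinct sets $W_n$, by joining $W_n$ to $W_{n+1}$ for every $n$. It is connected and has at most $2^{|C|} = O(1)$ vertices. Crossing an edge changes $\iota(c,\cdot)$ by a factor of at most $\lambda^{O(1)}$. At a vertex containing $c$, its value is at most $|C|\lambda^{2r}$. So $\iota(c,W_n) \leq \lambda^{O(1)}$ for every $n$. The result follows because the sets $W_n$ cover $C$.
\end{proof}

\subsection{Bounding the power}

\begin{lemma}
\label{lem:penner_control}
Every prefix $g_j$ satisfies \eqref{eq:control} with $L = \lambda^{O(1)}$.
\end{lemma}

\begin{proof}
Let $c \in C$. If $i \leq j$ is the last index with $c_i = c$ then, by \eqref{eq:area} and Lemma~\ref{lem:times}(3),
\[ x_c(j) = x_c(i) \leq 1/w_i \leq \lambda^{O(1)}h_i \leq \lambda^{O(1)}h_j. \]
If instead $i > j$ is the first index with $c_i = c$ then
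\[ y_c(j) = y_c(i-1) \leq 1/h_i \leq 1/h_j. \]
Now apply \eqref{eq:weights} and Proposition~\ref{prop:intersection}.
\end{proof}

\begin{theorem}
\label{thm:penner}
There is a constant $K = K(S)$ with the following property. Let $f$ be pseudo-Anosov with stretch factor $\lambda$, and suppose that a positive power of $f$ is a Penner word on $(A,B)$. Then $\iota(A,B) \leq \lambda^K$. Moreover, for some $1 \leq k \leq \lambda^K$, the class $f^k$ is conjugate to a Penner word on $(A,B)$ of length at most $\lambda^K$.
\end{theorem}

\begin{proof}
Conjugate $f$ as in Lemma~\ref{lem:sorted}. The first claim is Proposition~\ref{prop:intersection}. By Lemma~\ref{lem:penner_control} and Proposition~\ref{prop:few_conjugates}, the conjugacy graph has $N \leq \lambda^{O(1)}$ vertices. It is strongly connected and every letter $s_c$ labels an edge. So there is a closed directed walk based at $f$, of length $n \leq (|C|+1)N$, that uses every label. It spells a Penner word $p$ which commutes with $f$.

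The row sums of each $Q_c$ are at most $1 + \iota(A,B)$. Hence
\[ \log\lambda(p) \leq n\log(1 + \iota(A,B)) \leq \lambda^{O(1)}. \]
By Lemma~\ref{lem:common_power} we have $f^{k'} = p^e$, with $1 \leq k' \leq \lambda^{O(1)}$ and $|e| \leq \lambda^{O(1)}$.

Finally, the attracting lamination of $p$ is $\Lambda^+(z)$ for some positive vector $z$. By Lemma~\ref{lem:pairing} it has positive intersection number with $F^- = \Lambda^-(x(0))$, so it is not a multiple of $F^-$. Therefore $e > 0$, and $p^e$ is the required Penner word.
\end{proof}

\section{Thurston's construction}
\label{sec:thurston}

Now let $(A,B)$ be a filling pair with multiplicities $n_c$, and let $G = \langle T_A,T_B \rangle$. We recall the construction from \cite{Thurston}; see also \cite{Leininger}.

Let $\mu$ be the Perron--Frobenius eigenvalue of the matrix $(n_c\,\iota(c,c'))_{c,c' \in C}$, and let $z$ be a positive eigenvector. The diagonal entries of the square of this matrix are at most $\mu^2$. So
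\begin{equation}
\label{eq:mu}
n_a n_b\,\iota(a,b)^2 \leq \mu^2 \qquad \text{for all } a \in A,\ b \in B.
\end{equation}
Thus a bound on $\mu$ bounds both $\iota(A,B)$ and the multiplicities.

Place a rectangle with vertical side $z_a$ and horizontal side $z_b$ at each crossing of $a$ with $b$, and scale $z$ so that the total area is one. This gives a flat structure $q$ on which $G$ acts by affine maps. With $\xi = (\sqrt\mu,0)$ and $\eta = (0,\sqrt\mu)$, and a suitable choice of orientation, the derivatives of the generators are
\[ DT_A(v) = v + (\xi \wedge v)\,\xi \qquad \text{and} \qquad DT_B(v) = v + (\eta \wedge v)\,\eta. \]
On the full affine group of $q$, the derivative has finite kernel and discrete image in $\mathrm{PSL}_2(\RR)$ \cite{Veech}.

For $v \neq 0$, let $F_v$ be the foliation of $q$ parallel to $v$, with transverse measure $|v \wedge \cdot\,|$. Then $\iota(F_v,F_{v'}) = |v \wedge v'|$. The cylinder about $c$ has circumference $\mu z_c/n_c$, and its area $\mu z_c^2/n_c$ is at most one. So $\rho_c = \sqrt\mu\,z_c/n_c$ is at most one, and
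\begin{equation}
\label{eq:cylinders}
\iota(a,F_v) = \rho_a\,|\xi \wedge v| \qquad \text{and} \qquad \iota(b,F_v) = \rho_b\,|\eta \wedge v|.
\end{equation}

Suppose for the rest of this section that $f$ is pseudo-Anosov and $f^k \in G$. Then $F^\pm = F_{v^\pm}$, where $v^\pm$ are eigenvectors of $D(f^k)$ and $|v^+ \wedge v^-| = 1$. There are two cases, according to the size of $\mu$.

\subsection{The lattice case}

\begin{proposition}
\label{prop:lattice}
If $\mu \leq 2$ then, for some $1 \leq k' \leq O(1)$, the class $f^{k'}$ is conjugate in $G$ to a word of length $\lambda^{O(1)}$ in $T_A^{\pm1}$ and $T_B^{\pm1}$.
\end{proposition}

\begin{proof}
By \eqref{eq:mu} there are only finitely many such pairs and multiplicities, up to homeomorphism. So constants that depend on $q$ and $G$ are $O(1)$.

The group $DG$ has index at most two in the group generated by $\zeta \mapsto \zeta + \mu$ and $\zeta \mapsto -1/\zeta$. The latter is therefore discrete, with a cusp at infinity, so each of its orbits in the upper half plane has a highest point. Hence each orbit meets the region
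\[ \{ \zeta : |\mathrm{Re}\,\zeta| \leq \mu/2,\ |\zeta| \geq 1 \}, \]
which has finite area. Thus $DG$ is a lattice, and $G$ has finite index in the affine group of $q$. The class $f$ scales $F_{v^+}$ and $F_{v^-}$ by reciprocal factors, so it is affine. It follows that $f^{k'} \in G$ for some $1 \leq k' \leq O(1)$.

A closed geodesic cannot lie in a cusp. So after conjugating by an element of $G$, the axis of $Df$ meets a fixed compact set. Then $D(f^{k'})$ moves a fixed base point a distance $O(\log\lambda)$. Word length in a lattice of $\mathrm{PSL}_2(\RR)$ is at most exponential in displacement, and $D$ has finite kernel. This gives the bound.
\end{proof}

\subsection{The remaining case}

Assume now that $\mu > 2$. By \eqref{eq:mu} only finitely many values $\mu \leq 3$ occur on $S$. Hence
\[ \kappa = (1 - 4/\mu^2)^{-1/2} \]
is $O(1)$. Also $\kappa < 2$ when $\mu \geq 3$.

For $g \in G$ define
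\[ \xi_\pm = Dg(\xi) \wedge v^\pm \qquad \text{and} \qquad \eta_\pm = Dg(\eta) \wedge v^\pm. \]
By \eqref{eq:cylinders},
\begin{equation}
\label{eq:hw}
h(ga) = \rho_a|\xi_-|, \quad w(ga) = \rho_a|\xi_+|, \quad h(gb) = \rho_b|\eta_-|, \quad w(gb) = \rho_b|\eta_+|.
\end{equation}
Set
\[ U = \xi_-\xi_+, \quad U' = \eta_-\eta_+, \quad Y = \xi_-\eta_+, \quad Z = \xi_+\eta_-, \quad V = Y + Z. \]
These numbers do not depend on the sign of $Dg$, and they are unchanged when $g$ is replaced by $f^k g$. They satisfy
\begin{equation}
\label{eq:form}
|Y - Z| = \mu, \qquad YZ = UU', \qquad V^2 = \mu^2 + 4UU'.
\end{equation}
By \eqref{eq:hw} and Lemma~\ref{lem:times}(3),
\begin{equation}
\label{eq:lower}
|U|,\ |U'| \geq \lambda^{-O(1)}.
\end{equation}
Replacing $g$ by $gT_A^e$ fixes $U$ and adds $e\mu U$ to both $Y$ and $Z$. Replacing $g$ by $gT_B^e$ fixes $U'$ and subtracts $e\mu U'$ from both.

After conjugating $f$ by an element of $G$, write $f^k = s_1 \cdots s_m$ as a cyclically reduced word in $T_A^{\pm1}$ and $T_B^{\pm1}$. Both generators occur, as $f$ is pseudo-Anosov. Let $g_j$ be the prefixes, and let a subscript $j$ denote the value of one of the five numbers above at $g_j$. The next lemma is a version of Gauss's reduction of indefinite binary quadratic forms.

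\begin{lemma}
\label{lem:reduced}
For every $j$ we have $|V_j| \leq \kappa\mu$. If $s_j = T_A^{\pm1}$ then $|U_{j-1}| = |U_j| \leq \kappa$. If $s_j = T_B^{\pm1}$ then $|U'_{j-1}| = |U'_j| \leq \kappa$.
\end{lemma}

\begin{proof}
The sequence $|V_j|$ is periodic, so we may choose $j$ to maximise it. The letters $s_{j+1}$ and $s_j^{-1}$ are distinct, and appending either of them to $g_j$ does not increase $|V|$. They cannot be $T_A$ and $T_A^{-1}$, because one of $|V_j \pm 2\mu U_j|$ exceeds $|V_j|$. Likewise they cannot be $T_B$ and $T_B^{-1}$. So there is one letter of each kind. This forces $\mu|U_j| \leq |V_j|$ and $\mu|U'_j| \leq |V_j|$. Now \eqref{eq:form} gives
\[ V_j^2 \leq \mu^2 + 4V_j^2/\mu^2, \]
which is the first claim. The other two follow, since $|V_j - V_{j-1}|$ equals $2\mu|U_j|$ or $2\mu|U'_j|$ respectively.
\end{proof}

\begin{proposition}
\label{prop:mu}
We have $\mu \leq \lambda^{O(1)}$.
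\end{proposition}

\begin{proof}
Let $s_{i+1} \cdots s_j = T_A^e$ be a maximal run of letters $T_A^{\pm1}$, so $e \neq 0$. Write $U = U_i = U_j$. By \eqref{eq:lower} we may assume that $\mu > 4$ and $\mu^2|U| > 16$. Choose $a \in A$ and $b \in B$, and set
\[ u = g_j g_i^{-1}, \qquad \alpha = g_i(a), \qquad \beta = g_i(b), \qquad \beta' = g_j(b). \]
Then $u$ is a non-trivial multitwist which fixes $\alpha$ and takes $\beta$ to $\beta'$. By Lemma~\ref{lem:reduced}, each of $|U|$, $|U'_i|$ and $|U'_j|$ is at most two. So the three curves are small.

At both $i$ and $j$ we have $|Y - Z| = \mu$ and $|YZ| \leq 4$. Hence one of $|Y|$ and $|Z|$ is at least $\mu/2$, and the other is at most $8/\mu$. Between $i$ and $j$, each of $Y$ and $Z$ changes by $e\mu U$, and $|e\mu U| > 16/\mu$. So whichever is smaller in absolute value at $i$ is larger at $j$. By \eqref{eq:hw},
\[ t(\alpha) - t(\beta) = \tfrac12\log_\lambda|Y_i/Z_i| \qquad \text{and} \qquad t(\alpha) - t(\beta') = \tfrac12\log_\lambda|Y_j/Z_j|. \]
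These differences have opposite signs, and each has absolute value at least $\log_\lambda(\mu/4)$. Proposition~\ref{prop:reflection}, applied to $u$ or to $u^{-1}$, gives $\log_\lambda(\mu/4) \leq O(1)$.
\end{proof}

\begin{theorem}
\label{thm:thurston}
There is a constant $K = K(S)$ with the following property. Let $f$ be pseudo-Anosov with stretch factor $\lambda$, and suppose that a positive power of $f$ lies in $G = \langle T_A,T_B \rangle$. Then $\iota(A,B)$ and all the multiplicities are at most $\lambda^K$. Moreover, for some $1 \leq k \leq \lambda^K$, the class $f^k$ is conjugate in $G$ to a word of length at most $\lambda^K$ in $T_A^{\pm1}$ and $T_B^{\pm1}$.
\end{theorem}

\begin{proof}
When $\mu \leq 2$ this follows from \eqref{eq:mu} and Proposition~\ref{prop:lattice}. So suppose that $\mu > 2$. The first claim follows from \eqref{eq:mu} and Proposition~\ref{prop:mu}.

By Lemma~\ref{lem:reduced} and \eqref{eq:form}, both $|Y_j|$ and $|Z_j|$ are at most $(\kappa+1)\mu/2 \leq \lambda^{O(1)}$. Since $U_jU'_j = Y_jZ_j$, it follows from \eqref{eq:lower} that $|U_j|$ and $|U'_j|$ are also at most $\lambda^{O(1)}$. By \eqref{eq:hw}, every prefix satisfies \eqref{eq:control} with $L = \lambda^{O(1)}$. So the conjugacy graph has $N \leq \lambda^{O(1)}$ vertices, by Proposition~\ref{prop:few_conjugates}.

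Allow edges to be crossed backwards, reading the inverse label. The words read along closed walks based at $f$ then form a subgroup of the centraliser of $f$, and this subgroup contains the given power of $f$. Using a spanning tree, we see that it is generated by words of length at most $2N$. By Fact~\ref{fact:standard}(3) one of these generators, say $p$, is pseudo-Anosov. Its stretch factor is the spectral radius of $Dp$, which is at most $(1+\mu)^{2N}$. Lemma~\ref{lem:common_power} now gives $f^{k'} = p^e$, with $1 \leq k' \leq \lambda^{O(1)}$ and $|e| \leq \lambda^{O(1)}$.
\end{proof}

\section{The algorithm}
\label{sec:algorithm}

We need two subroutines. One decides whether a mapping class is pseudo-Anosov \cite{BestvinaHandel}, and the other decides whether two mapping classes are conjugate \cite{Tao}. For punctured surfaces, both are also provided by \cite{Bell}.

\begin{corollary}
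\label{cor:decidable}
The virtual Penner problem and the virtual Thurston problem are decidable.
\end{corollary}

\begin{proof}
Let $K$ be an integer for which Theorems~\ref{thm:penner} and~\ref{thm:thurston} both hold. The logarithm of a stretch factor is a translation length in the Teichm\"uller metric. So there is an integer $M$, depending on the generating set, such that $\lambda(f) \leq M^{\ell}$ for every pseudo-Anosov word $f$ of length $\ell$.

Given a word $f$ of length $\ell$, let $L = M^{K\ell}$ and proceed as follows.
\begin{enumerate}
\item If $f$ is not pseudo-Anosov, answer no.
\item List the filling pairs with $\iota(A,B) \leq L$, up to the action of $\Mod(S)$. Each comes from gluing at most $L$ squares and marking some vertices as punctures, so the list is finite and computable.
\item For each pair, list the Penner words of length at most $L$. For the virtual Thurston problem, instead list the words of length at most $L$ in $T_A^{\pm1}$ and $T_B^{\pm1}$, for all multiplicities up to $L$.
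\item Answer yes if one of these words is conjugate to $f^k$ for some $1 \leq k \leq L$. Otherwise answer no.
\end{enumerate}
Both constructions are invariant under conjugation, so an answer of yes is correct. An answer of no is correct by Theorem~\ref{thm:penner} or Theorem~\ref{thm:thurston}.
\end{proof}

Theorem~\ref{thm:thurston} does not change the multiplicities. So the same procedure applies to the version of Thurston's construction in which they are all required to be one.

The algorithm has the constant $K$ built into it, and we have not computed this constant. It depends only on the topology of $S$ and on the constants in Fact~\ref{fact:standard}, Theorem~\ref{thm:MM} and Theorem~\ref{thm:acylindrical}. We also do not know whether the power $k$ in Theorem~\ref{thm:penner} can be bounded in terms of $S$ alone.

\end{document}
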